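\documentclass{amsart}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\da}{\searrow}
\newcommand{\Lap}{\Delta}
\newcommand{\Hess}{\nabla^{2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The heat kernel detects the cut locus]{A short proof that the heat kernel \\ detects the cut locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Neel identifies the cut locus of a point in a compact Riemannian manifold with the set where the Hessian of the logarithm of the heat kernel fails to be $O(1/t)$. We deduce this from one elementary integral inequality and Fatou's lemma. The same inequality shows that the Laplacian of the logarithm is at least of order $t^{-3/2}$ at every cut point, and this exponent is optimal.
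\end{abstract}


\maketitle

\section{Introduction}

Throughout, $M$ is a smooth Riemannian manifold of dimension $n$, compact and connected, and $\Cut(x)$ is the cut locus of $x\in M$. We write $p_t(x,y)$ for the heat kernel of $\frac12\Lap$, where $\Lap$ is the trace of the Hessian, and we set
\[
E(x,y)=\tfrac12\dist(x,y)^2 \quad\text{and}\quad E_t(x,y)=-t\log p_t(x,y).
\]
Derivatives of these functions are taken in the second variable unless we say otherwise.

Varadhan \cite{Varadhan} proved that $E_t\ra E$ as $t\da0$, and Malliavin and Stroock \cite{MS} proved that the Hessians also converge off the cut locus. Neel \cite[Theorem~10]{Neel} established the converse. He showed that, for distinct $x$ and $y$,
\[
y\in\Cut(x)\quad\text{if and only if}\quad \limsup_{t\da0}\|\Hess E_t(x,y)\|=\infty ,
\]
and that the upper limit is a limit when $M$ is real-analytic.

Neel's proof follows Molchanov \cite{Molchanov} in splitting the heat kernel at half time. This expresses the Hessian through the variance of a probability measure that concentrates on the midpoints of minimal geodesics. He then passes to subsequential limits of these measures. The hard case is a point mass, for which he uses Steiner symmetrization, the growth of sublevel sets, and Newton diagrams; the real-analytic statement also uses resolution of singularities. Neel and Sacchelli \cite{NS} later gave a much improved proof, which covers sub-Riemannian manifolds and yields a true limit in the smooth case. It also rests on a lower bound for the variance. As we recall it, that argument still extracts a limit measure and treats point masses separately, with an entropy inequality in place of the symmetrization.

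Here we give a proof with no limit measures and no division into cases, in which the normalizing constant of the midpoint measure is never estimated. We write the variance formula as the statement that a certain weighted integral over $M$ vanishes. If $\Lap E_t(x,y)$ stays bounded below, then, up to an exponentially small term, the integrand can be negative only on a ball of radius $O(\sqrt t)$. The negative part is therefore at most a constant times the volume of that ball, and hence so is the positive part (Lemma~\ref{Lem:Key}). After rescaling, this single bound shows both that the midpoint is unique and that it is non-degenerate, so the geodesic minimizes beyond $y$ (Lemma~\ref{Lem:Extend}). The outcome is Theorem~\ref{THM:Char}, which contains all parts of Neel's theorem. The last subsection is not needed for that result. There we obtain the optimal rate of blow up from the same inequality (Theorem~\ref{THM:Rate}); we have not found this rate in the literature for general metrics.

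The splitting at half time is Molchanov's, and identity~\eqref{Eqn:Identity} is the exact, traced form of the variance formula in \cite[Theorem~4]{Neel}. The statement of Lemma~\ref{Lem:Extend} is known from \cite[Lemma~6]{Neel} and \cite{BBN}, where degenerate midpoints are matched with conjugate geodesics; we prove it directly. What we add is Lemma~\ref{Lem:Key} and the way it is used.

\section{An inequality for Laplace integrals}

\subsection{Preliminary results}

We use the following textbook facts about the cut locus (see \cite[Chapter~III]{Sakai}). For $w\neq z$, we have $w\notin\Cut(z)$ exactly when a minimal geodesic from $z$ to $w$ remains minimal beyond $w$, and this geodesic is then the only minimal one. The set $C_M=\{(z,w):w\in\Cut(z)\}$ is closed and symmetric. Off $C_M$ the function $E$ is smooth, and $\nabla E(z,w)=-\exp_w^{-1}z$.

We also quote three classical heat kernel estimates, all of which are inputs to \cite{Neel} as well. Define $k$ by
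\[
p_t(z,w)=(2\pi t)^{-n/2}e^{-E(z,w)/t}\,k(t,z,w).
\]

\begin{THM}
\label{THM:Known}
For $0<t\leq1$, the following hold.
\begin{enumerate}
\item[(a)] On each compact subset of $(M\times M)\setminus C_M$, the function $\log k$ and its first two derivatives in $w$ are bounded uniformly in $t$.
\item[(b)] $E_t\ra E$ uniformly on $M\times M$ as $t\da0$.
\item[(c)] There is a constant $C$ such that $\|\Hess E_t\|\leq C/t$ on $M\times M$.
\end{enumerate}
\end{THM}

Part (a) is the first term of the Minakshisundaram--Pleijel expansion, which says that $k=H_0+O(t)$ in $C^2$ on such compact sets, with $H_0$ smooth and positive; see \cite{BenArous} or \cite[Theorem~1.1]{Ludewig}. Part (b) is Varadhan's theorem \cite{Varadhan}; see also \cite[Chapter~5]{Hsu}. Part (c) follows from the cases $m=1,2$ of the bound $|\nabla^mp_t|\leq C_m(\dist/t+1/\sqrt t)^mp_t$ of Stroock and Turetsky \cite{ST}. We use (b) and (c) only to discard an exponentially small term.

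Since $E_t=E+\frac n2t\log(2\pi t)-t\log k$, part (a) gives
\begin{equation}
\label{Eqn:Off}
\nabla E_t=\nabla E+O(t)\quad\text{and}\quad \Hess E_t=\Hess E+O(t)
\end{equation}
uniformly on compact subsets of $(M\times M)\setminus C_M$.

\subsection{The Laplacian}

Fix distinct points $x$ and $y$. From now on $t$ is small, and $c$ and $C$ denote positive constants, independent of $t$, that may change from line to line. Let
\[
g(z)=E(x,z)+E(z,y)-\tfrac12E(x,y).
\]
By the triangle inequality, $g\geq0$, and its zero set $\Gamma$ consists of the midpoints of the minimal geodesics from $x$ to $y$. The compact set $\Gamma$ misses $\Cut(x)\cup\Cut(y)$, so it has an open neighborhood $U$ whose closure does too. We identify $U$ with a bounded open subset of $T_yM=\R^n$ by means of $\exp_y^{-1}$, and write $dz$ for Lebesgue measure. In these coordinates $g$ is smooth and $\nabla E(z,y)=-z$. Finally, put
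\[
m_t=-\tfrac12\nabla E_{2t}(x,y)\in\R^n\quad\text{and}\quad K_t=\max\{1,-\Lap E_{2t}(x,y)\}.
\]

\begin{Lemma}
\label{Lem:Key}
There are positive constants $C$ and $\lambda$ such that, for all small $t$,
\begin{equation}
\label{Eqn:Key}
\int_U\frac{|z-m_t|^2}{t}\,e^{-g(z)/t}\,dz\leq CK_t\int_{B_t}e^{-g(z)/t}\,dz+Ce^{-\lambda/t},
\end{equation}
where $B_t=\{z\in U:|z-m_t|^2\leq CK_t\,t\}$.
\end{Lemma}

\emph{Proof.} Let $l_t(z)=-\nabla E_t(z,y)$, and let $q_t$ be the measure
\[
q_t(dz)=t^ne^{E(x,y)/2t}\,p_t(x,z)\,p_t(z,y)\,\vol(dz)
\]
on $M$. Take the gradient and the Laplacian in $y$ of the Chapman--Kolmogorov equation $p_{2t}(x,y)=\int p_t(x,z)p_t(z,y)\vol(dz)$. Since $\Lap p/p=|\nabla\log p|^2+\Lap\log p$, we get
\[
\int_M l_t\,dq_t=m_t\,q_t(M)
\]
and
\[
\int_M\Big(\frac{|l_t(z)|^2}{t}-\Lap E_t(z,y)\Big)\,q_t(dz)=\Big(\frac{|m_t|^2}{t}-\frac12\Lap E_{2t}(x,y)\Big)\,q_t(M).
\]
Together these say that
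\begin{equation}
\label{Eqn:Identity}
\int_MF_t\,dq_t=0,\quad\text{where}\quad F_t(z)=\frac{|l_t(z)-m_t|^2}{t}-\Lap E_t(z,y)+\frac12\Lap E_{2t}(x,y).
\end{equation}

Outside $U$ we have $g\geq3\lambda$ for some $\lambda>0$. There the density of $q_t$ is at most $e^{-2\lambda/t}$ by Theorem~\ref{THM:Known}(b), and $F_t\geq-C/t$ by Theorem~\ref{THM:Known}(c). Hence
\begin{equation}
\label{Eqn:OnU}
\int_UF_t\,dq_t\leq Ce^{-\lambda/t}.
\end{equation}

On $U$, Equation~\eqref{Eqn:Off} gives $l_t(z)=z+O(t)$ and $\Lap E_t(z,y)=O(1)$. As $|l_t-m_t|^2\geq\frac12|z-m_t|^2-|l_t-z|^2$, there is a constant $C_1$ with
\[
F_t(z)\geq\frac{|z-m_t|^2}{2t}-C_1K_t\geq\frac{|z-m_t|^2}{4t}-C_1K_t\,\mathbf 1_{\{|z-m_t|^2\leq4C_1K_tt\}}.
\]
Insert this in \eqref{Eqn:OnU}. By Theorem~\ref{THM:Known}(a), $q_t$ lies between two positive constant multiples of $e^{-g/t}dz$ on $U$, and \eqref{Eqn:Key} follows. $\Box$

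\section{The cut locus}

\subsection{The relation to minimal geodesics}

The one geometric step is that a unique, non-degenerate minimum survives a small perturbation.

\begin{Lemma}
\label{Lem:Extend}
If $\Gamma$ is a single point $z_0$ and the Hessian of $g$ at $z_0$ is positive definite, then $y\notin\Cut(x)$.
\end{Lemma}

\emph{Proof.} Let $\gamma$ be the geodesic, minimal on $[0,2]$, with $\gamma(0)=x$, $\gamma(1)=z_0$ and $\gamma(2)=y$, and let $a$ be its speed. For $s$ slightly larger than $1$, set
\[
h_s(z)=E(x,z)+\tfrac1sE(z,\gamma(1+s)).
\]
Because $y\notin\Cut(z_0)$, the geodesic $\gamma$ is minimal on $[1,1+s]$. Thus $h_s(z_0)=(1+s)a^2/2$, and the gradient of $h_s$ at $z_0$ is $\dot\gamma(1)-\frac1s\,s\dot\gamma(1)=0$.

As $s\da1$, we have $h_s\ra g+\frac12E(x,y)$ uniformly on $M$ and in $C^2$ near $z_0$. So for $s$ close to $1$, the function $h_s$ is convex on a fixed coordinate ball about $z_0$ and exceeds $h_s(z_0)$ outside it. The critical point $z_0$ is therefore a global minimum of $h_s$.

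Let $D=\dist(x,\gamma(1+s))$. At the point dividing a minimal geodesic from $x$ to $\gamma(1+s)$ in the ratio $1:s$, the value of $h_s$ is $D^2/(2(1+s))$. Comparing with $h_s(z_0)$ gives $D\geq(1+s)a$. Hence $\gamma$ remains minimal beyond $y$. $\Box$

\subsection{A characterization of the cut locus}

\begin{THM}
\label{THM:Char}
Let $x$ and $y$ be distinct points of a smooth, compact, connected Riemannian manifold. Then $y\notin\Cut(x)$ if and only if
\[
\lim_{t\da0}\Hess E_t(x,y)=\Hess E(x,y).
\]
Moreover, each of the following conditions is equivalent to $y\in\Cut(x)$:
\[
\lim_{t\da0}\Lap E_t(x,y)=-\infty,\qquad
\lim_{t\da0}\|\Hess E_t(x,y)\|=\infty,\qquad
\limsup_{t\da0}\|\Hess E_t(x,y)\|=\infty .
\]
\end{THM}

\emph{Proof.} If $y\notin\Cut(x)$, the Hessians converge by \eqref{Eqn:Off}. Each of the three displayed conditions implies the next, and the last excludes convergence. So it suffices to show that if the first condition fails, then $y\notin\Cut(x)$.

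Suppose it fails. Then $K_t$ is bounded along some sequence of times tending to $0$, and we restrict $t$ to this sequence. Since $e^{-g/t}\leq1$ and $B_t$ lies in a ball of radius $C\sqrt t$, the right side of \eqref{Eqn:Key} is at most $Ct^{n/2}$. Take any $z_0\in\Gamma$ and substitute $z=z_0+\sqrt t\,v$. This gives
\begin{equation}
\label{Eqn:Scaled}
\int_{(U-z_0)/\sqrt t}|v-b_t|^2\,e^{-g(z_0+\sqrt t\,v)/t}\,dv\leq C,\quad\text{where}\quad b_t=\frac{m_t-z_0}{\sqrt t}.
\end{equation}
The domains exhaust $\R^n$. By Taylor's theorem, $g(z_0+\sqrt t\,v)/t$ converges locally uniformly to the non-negative quadratic form $Q(v)=\frac12\Hess g(z_0)(v,v)$.

Keeping only the unit ball in \eqref{Eqn:Scaled}, we see that $|b_t|\leq R$ for some constant $R$. In particular, $m_t\ra z_0$. As $z_0\in\Gamma$ was arbitrary, $\Gamma$ is a single point.

Keeping only the region $|v|\geq R+1$, where $|v-b_t|\geq1$, we see from Fatou's lemma that $e^{-Q}$ is integrable. Then $Q$ is positive definite, since otherwise it would be invariant under translations along a line.

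Lemma~\ref{Lem:Extend} now gives $y\notin\Cut(x)$. $\Box$

\subsection{The rate of blow up}

Estimating the two sides of \eqref{Eqn:Key} more closely gives a quantitative statement. The boxes in the proof have the scales used in \cite{BBN} to bound the heat kernel from below at conjugate points.

\begin{THM}
\label{THM:Rate}
If $y\in\Cut(x)$, there is a constant $c>0$ such that $\Lap E_t(x,y)\leq-c\,t^{-1/2}$ for all small $t$.
\end{THM}

\emph{Proof.} It is enough to show that $K_t\geq ct^{-1/2}$. Let $I_t$ be the left side of \eqref{Eqn:Key}, and let $r$ be the largest dimension of the kernel of $\Hess g$ at a point of $\Gamma$.

We first bound $I_t$ from above. At each point of $\Gamma$, choose orthogonal linear coordinates $(u,w)\in\R^{n-r}\times\R^r$ and a neighborhood $V\subset U$, a product of closed balls, on which $g$ is uniformly convex in $u$. For fixed $w$, let $u_w$ minimize $g(\cdot,w)$ on the corresponding slice of $V$. Since $g\geq0$, we have $g(u,w)\geq c|u-u_w|^2$, so the integral of $e^{-g/t}$ over the slice is at most $Ct^{(n-r)/2}$. The values of $w$ whose slices meet $B_t$ have measure at most $C(K_tt)^{r/2}$. The interiors of finitely many such $V$ cover $\Gamma$, and $g$ has a positive lower bound on the rest of $U$. Since $K_t\geq1$, the exponentially small terms can be absorbed, and \eqref{Eqn:Key} gives
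\begin{equation}
\label{Eqn:Upper}
I_t\leq CK_t^{(r+2)/2}\,t^{n/2}.
\end{equation}

If $r=0$, then $\Gamma$ contains two points by Lemma~\ref{Lem:Extend}. For each $t$, one of them is at distance at least $c$ from $m_t$, and $g\leq Ct$ on the ball of radius $\sqrt t$ about it. Thus $I_t\geq ct^{n/2-1}$, and \eqref{Eqn:Upper} gives $K_t\geq c/t$.

If $r\geq1$, choose $z_0\in\Gamma$ where the kernel has dimension $r$. Write $z-z_0=(u,w)$, with $w$ in the kernel and $u$ orthogonal to it. The function $g(0,w)$ is non-negative and has no terms of degree at most two, so it has no cubic term either and is $O(|w|^4)$. Also $\partial_ug(0,w)=O(|w|^2)$. Hence, near $z_0$,
\[
g(u,w)\leq C\big(|w|^4+|u||w|^2+|u|^2\big),
\]
and so $g\leq Ct$ on the box $P=\{|u|\leq t^{1/2},\ |w|\leq t^{1/4}\}$. Because $P$ is symmetric about $z_0$,
\[
I_t\geq\frac ct\int_P|z-m_t|^2\,dz\geq\frac ct\int_P|w|^2\,dz=c\,t^{n/2-(r+2)/4}.
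\]
Comparison with \eqref{Eqn:Upper} gives $K_t\geq ct^{-1/2}$. $\Box$

\medskip

The exponent cannot be improved. On an oblate ellipsoid of revolution, let $x$ lie on the equator and let $y$ be its first conjugate point along the equator. Barilari and Jendrej \cite{BJ} show that $g=u_1^2+u_2^4$ in suitable coordinates about the unique midpoint. For this normal form, the computation in \cite[Section~3.8]{Neel} shows that $-\Lap E_t(x,y)$ has exact order $t^{-1/2}$.

\end{document}
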